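\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Scal}{\mathrm{Scal}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Monotonicity of the Fisher-Rao curvature]{Monotonicity of the Fisher-Rao curvature of beta and Dirichlet distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the curvature of the Fisher-Rao metric on beta distributions is strictly decreasing in each parameter, as conjectured by Le Brigant, Preston and Puechmorel. For Dirichlet distributions with $n\geq 3$ parameters, the corresponding statement fails for the scalar curvature and for the least sectional curvature. We show that monotonicity holds in every dimension, for all the principal curvatures and for the extreme sectional curvatures, after multiplication by a power of one explicit function. The optimal power is determined for the least sectional curvature and for the Gauss-Kronecker curvature.
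\end{abstract}

\maketitle

\section{Introduction}

Since the work of Rao \cite{rao}, the Fisher information of a parametric family of probability distributions has been viewed as a Riemannian metric on the space of parameters. Its curvature governs how fast geodesics spread, and whether a set of distributions has a unique intrinsic mean. For univariate normal distributions the curvature is the constant $-1/2$. For most other families it varies from point to point, and one would like to know how.

The Dirichlet distributions form a family with $n$ positive parameters, which reduces to the beta family for $n=2$. Following the study of the beta case in \cite{LP}, Le Brigant, Preston and Puechmorel \cite{LPP} realized the parameter space as a spacelike hypersurface of Minkowski space, and proved that all its sectional curvatures are negative. For $n=2$, numerical experiments led them to two further statements about the curvature $K(x,y)$: that it is bounded below by $-1/2$, and that it decreases in each of $x$ and $y$. The second implies the first, because $K$ tends to $-1/2$ when both parameters go to infinity.

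The results on the monotonicity conjecture that we know of concern functions of one variable. Qi studied the polygamma expressions arising from $K$ and its boundary values in a series of papers including \cite{Qi20}. He proved that $K(x,x)>-1/2$ in \cite{Qi21}, and recently that $K(x,x)$ is strictly decreasing \cite{Qi26}; the two-variable statement is recorded there as Conjecture 1.1. Both \cite{LPP} and \cite{Qi26} rely on a theorem of Yang \cite{Yang}, which gives the convexity of $-\psi'/\psi''$, where $\psi$ is the digamma function. In another direction, Cort\'es Oyarce and Petrache \cite{CP} bound the sectional curvatures of any exponential family in terms of skewness.

Here we prove the monotonicity conjecture in full, and find what replaces it in higher dimension. Let
\[
B=\frac1{\psi'(x_1+\dots+x_n)}-\sum_{i=1}^n\frac1{\psi'(x_i)},
\]
a positive function which increases in each variable and is bounded by $(n-1)/2$. We show that each principal curvature of the Dirichlet hypersurface, multiplied by $\sqrt B$, is nondecreasing in each parameter. Hence the least and the greatest sectional curvatures, multiplied by $B$, are nonincreasing. We also show that the product of the principal curvatures, multiplied by $B^{n/2-1}$, is strictly increasing in each parameter. For $n=2$ this factor is $1$, and the statement is the conjecture. The exponent $n/2-1$ is optimal, and so is the exponent $1$ for the least sectional curvature when $n\geq3$. The proofs involve no computer calculation. They rest on the log-concavity of the second derivative of $s/(1-e^{-s})$.

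Section \ref{sec:setup} recalls the formulas for the curvatures. In Section \ref{sec:general} we isolate the properties of the trigamma function that are needed, prove the monotonicity theorems for all metrics that share them, and then discuss optimality for the Fisher-Rao metric. Section \ref{sec:beta} draws the consequences for beta distributions.

\section{The Dirichlet manifold and its curvatures}\label{sec:setup}

Let $n\geq2$ and $M=(0,\infty)^n$. The Dirichlet distribution with parameter $(x_1,\dots,x_n)\in M$ has a density proportional to $q_1^{x_1-1}\cdots q_n^{x_n-1}$ on the probability simplex. Write $t=x_1+\dots+x_n$, $f=1/\psi'$ and $h=f/f'$, and consider
\begin{align*}
g&=\sum_{i=1}^n\frac{dx_i^2}{f(x_i)}-\frac{dt^2}{f(t)},& B&=f(t)-\sum_{i=1}^nf(x_i),\\
A&=\sum_{i=1}^n\frac{dx_i^2}{h(x_i)}-\frac{dt^2}{h(t)},& H&=h(t)-\sum_{i=1}^nh(x_i).
\end{align*}
The Fisher-Rao metric is $g$. We use the following facts from \cite[\S3.1--3.3]{LPP}. They hold for any $f$ such that $f''>0$, $h''>0$, $f=O(x^2)$ at $0$ and at $\infty$, and $f'=O(x)$ at $0$. The functions $B$ and $H$ are positive, and the forms $g$ and $A$ are positive-definite. The manifold $(M,g)$ embeds isometrically in the Minkowski space of dimension $n+1$, with second fundamental form $A/(2\sqrt B)$ for a suitable unit normal; the formula in \cite{LPP} is written in the basis $\sqrt{f(x_i)}\,\partial/\partial x_i$. Finally, the plane spanned by orthonormal vectors $U,V$ has sectional curvature
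\[
K(U,V)=-\frac{A(U,U)A(V,V)-A(U,V)^2}{4B}<0.
\]

Let $0<\mu_1\leq\dots\leq\mu_n$ be the eigenvalues of $A$ with respect to $g$, so that the principal curvatures are $\kappa_i=\mu_i/(2\sqrt B)$. The extreme sectional curvatures at a point and the scalar curvature are
\begin{equation}\label{curvatures}
K_{\min}=-\frac{\mu_{n-1}\mu_n}{4B},\qquad K_{\max}=-\frac{\mu_1\mu_2}{4B},\qquad \Scal=-\frac1{4B}\sum_{i\neq j}\mu_i\mu_j.
\end{equation}
We have $\det g=B/(f(t)\prod f(x_i))$ and $\det A=H/(h(t)\prod h(x_i))$. The Gauss-Kronecker curvature $\kappa=\kappa_1\cdots\kappa_n$ therefore satisfies
\begin{equation}\label{GK}
2^nB^{n/2-1}\kappa=\frac{\mu_1\cdots\mu_n}{B}=f'(t)f'(x_1)\cdots f'(x_n)\,\frac H{B^2}.
\end{equation}

\section{A general class of metrics}\label{sec:general}

\subsection{The assumptions}

Let $u$ be a real-analytic function on $[0,\infty)$ with $u(0)=u'(0)=1$, $u'>0$ and $u\leq2$. Put
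\[
r=\frac1{\sqrt{u'}},\qquad v=\frac{xu'}u,\qquad \rho=\frac{xr'}r,\qquad p=v+\rho.
\]
We assume that
\begin{equation}\label{assumptions}
r''\geq0,\qquad r'\leq2,\qquad r^2\geq1+x^2,\qquad p<1,
\end{equation}
and we consider the metric $g$ defined by
\begin{equation}\label{fdef}
f(x)=\frac{x^2}{x+1/u(x)}.
\end{equation}
The first condition in \eqref{assumptions} says that $u$ has nonpositive Schwarzian derivative, a condition familiar from one-dimensional dynamics. Set $\theta=1/u-1/2$ and $\theta_j=(-1)^j\theta^{(j)}$. Then $\theta_1=(ur)^{-2}$, that is $r=(\frac12+\theta)\theta_1^{-1/2}$, and differentiation gives
\begin{equation}\label{thetaid}
x\theta_1=\frac vu,\qquad x\theta_2=2p\,\theta_1,\qquad \frac{r''}r=\frac{3\theta_2^2-2\theta_1\theta_3}{4\theta_1^2}.
\end{equation}

We first check that the Fisher-Rao metric belongs to this class.

\begin{lemma}\label{trigamma}
The function $f=1/\psi'$ has the form \eqref{fdef}, with $u$ satisfying all the assumptions above.
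\end{lemma}

\begin{proof}
We must take $\theta(x)=x^2\psi'(x)-x-\frac12=\frac12-x+x^2\psi'(x+1)$. This function is analytic on $[0,\infty)$, with $\theta(0)=\frac12$, $\theta_1(0)=1$ and $\theta_2(0)=\pi^2/3$. Since $\psi'$ is the Laplace transform of $s/(1-e^{-s})$, two integrations by parts give
\[
\theta_j(x)=\int_0^\infty s^j\omega(s)e^{-xs}\,ds,\qquad \omega(s)=\frac{d^2}{ds^2}\,\frac s{1-e^{-s}}.
\]
The logistic function $F(z)=1/(1+e^{-z})$ satisfies $(1-e^{-s})F(z)F(s-z)=F(z)-F(z-s)$. Integrating over $z\in\R$, we get $(F*F)(s)=s/(1-e^{-s})$, and so $\omega=F'*F'$. Now $F'(z)=1/(4\cosh^2(z/2))$ is a positive, even, log-concave probability density, and convolution preserves these properties \cite{Prekopa}. It follows that $\theta_j>0$, which gives $u(0)=u'(0)=1$, $u'>0$ and $u<2$. It also follows that $\lambda=-\omega'/\omega$ is nonnegative, nondecreasing and not identically zero on $[0,\infty)$.

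Let $\lambda_j$ be the mean of $\lambda$ for the probability measure proportional to $s^j\omega(s)e^{-xs}ds$ on $(0,\infty)$. Integration by parts gives $j\theta_{j-1}/\theta_j=x+\lambda_j$ for $j\geq1$, and Chebyshev's integral inequality gives $0<\lambda_2\leq\lambda_3$. Thus
\[
x<\frac{2\theta_1}{\theta_2}\leq\frac{3\theta_2}{\theta_3},
\]
which by \eqref{thetaid} means that $p<1$ and $r''\geq0$.

As $x\to\infty$ we have $\theta\to0$ and $x^2\theta_1\to\omega(0)=1/6$, so $r/x\to\sqrt{3/2}$. By convexity, $r'\leq\sqrt{3/2}<2$. Since $\rho<1$, the function $r/x$ decreases, and therefore $r^2\geq\frac32x^2\geq1+x^2$ for $x\geq\sqrt2$. Finally $r'(0)=\pi^2/6-1>3/5$, so that $r^2\geq(1+\frac35x)^2\geq1+x^2$ for $x\leq15/8$.
\end{proof}

We return to a general $u$. Most of our computations are expressed through the functions
\[
\ell=1+xu,\qquad m=1+\frac\ell{1+v},\qquad a=\ell-x\ell',\qquad b=m-xm'.
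\]
Note that $\ell'=u(1+v)$ and $a=1-x^2u'=1-xuv$. Formula \eqref{fdef} reads $f=x(\ell-1)/\ell$, whence $x/h=xf'/f=1+(1+v)/\ell$. This gives the identities
\begin{gather}
f=x-\frac x\ell,\qquad h=x-\frac xm,\label{fh}\\
(m-1)\,x\ell'=\ell(\ell-1),\qquad m\,x\ell'=\ell^2-a=\ell^2f'.\label{lm}
\end{gather}

\begin{lemma}\label{onevariable}
The following hold on $(0,\infty)$.
\begin{enumerate}
\item[(i)] $u''<0$, $\ell'>0$, $\ell''>0$, $\ell'''<0$, $0<a<1$ and $\ell<m<\ell+1$.
\item[(ii)] $m>2$, $m'>0$, $m''>0$, $b'<0$ and $0<b<2$.
\item[(iii)] $-\ell'''+xu'\ell''\leq-\frac12m\ell'\,(\ell''/\ell')'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $r$ is convex and $r(x)>1=r(0)$, we have $r'>0$. Hence $u''<0$, and $v,\rho,p$ all lie in $(0,1)$. We compute
\begin{equation}\label{lderiv}
\ell''=\frac{2(r-xr')}{r^3}=2u'(1-\rho)>0,\qquad -x\ell'''=\frac{2x^2r''}{r^3}+3\rho\ell''\geq3\rho\ell''>0.
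\end{equation}
Moreover $a=1-x^2/r^2\in(0,1)$ and $m-\ell=a/(1+v)\in(0,1)$.

(ii) Let $G=x^2/f=x+\frac12+\theta=\ell/u$ and $L=G-xG'=(1+v)/u$, so that $m=1+G/L$. Using $G''=\theta_2$, $L'=-x\theta_2$ and $xG'=G-L$, we find
\[
L^3m''=GL(3\theta_2-x\theta_3)+2Gx^2\theta_2^2-L^2\theta_2.
\]
By \eqref{thetaid} and \eqref{assumptions}, $x^2\theta_2=2pv/u>0$ and $x\theta_3\leq3p\theta_2$. Also $4(\ell-1)v=4x^2/r^2\geq\rho^2$, because $0<r'\leq2$. Therefore
\begin{align*}
\frac{u^2L^3m''}{\theta_2}&\geq\ell\big[3(1-p)(1+v)+4pv\big]-(1+v)^2\\
&\geq3(1-p)(1+v)+4pv+p\rho^2-(1+v)^2=(1-p)(2-\rho-\rho^2)>0,
\end{align*}
where the equality uses $v=p-\rho$. Since $m(0)=2$, $m'(0)=0$ and $b'=-xm''$, it only remains to show that $b>0$. Logarithmic differentiation of $m-1=\ell u/\ell'$ gives
\[
xm'=(m-1)\Big(1+v-\frac a\ell-\frac{x\ell''}{\ell'}\Big)<(m-1)(1+v)=\ell<m.
\]

(iii) After multiplication by $x/\ell''$, the claim becomes
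\[
x^2u'\leq\frac{m-2}2\cdot\frac{-x\ell'''}{\ell''}+\frac m2\cdot\frac{x\ell''}{\ell'}.
\]
By \eqref{lderiv}, the right-hand side is at least $\rho\,(m-2)+(1-\rho)\,mv/(1+v)$. So it is enough to show that $m-2$ and $mv/(1+v)$ are both at least $x^2u'=xuv$. For the second quantity this follows from $m>\ell>x\ell'=xu(1+v)$. For the first, the concavity of $u$ gives $u'\leq1$ and $v\leq1-1/u\leq\frac12$. Hence $u'/u^2\leq(1-v)^2$, and
\[
m-2=\frac{xu\,(1-u'/u^2)}{1+v}\geq xuv\,\frac{2-v}{1+v}\geq xuv.\qedhere
\]
\end{proof}

The next lemma translates these properties in terms of $f$ and $h$. It involves the functions
\[
\varphi=\frac{f''}{f'},\qquad E=\Big(\log\frac xm\Big)'=\frac b{xm},\qquad \chi=\frac{(1/m)'}{(1/\ell)'}=\frac{m'\ell^2}{m^2\ell'}.
\]

\begin{lemma}\label{fhlemma}
On $(0,\infty)$, $E$ is positive and strictly decreasing, $\chi$ is positive and increasing, and
\[
1-h'=\frac b{m^2},\qquad \varphi=\frac E{m-1}>0,\qquad h''\geq\varphi\Big(1-\frac bm\Big)>0.
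\]
\end{lemma}

\begin{proof}
The statement on $E$ follows from Lemma \ref{onevariable}(ii). Differentiating \eqref{fh} gives $1-h'=b/m^2$, and $1-h'=h\varphi$ gives the formula for $\varphi$. Next,
\[
h''=\frac{xm''}{m^2}+\frac{2bm'}{m^3}\geq\frac{2bm'}{m^3}=\frac{2(m-1)}m\,\varphi\Big(1-\frac bm\Big),
\]
and $m>2>b$. Finally $\chi=xm'/(mf')$ by \eqref{lm}, so that $(\log\chi)'=m''/m'+E-\varphi>0$.
\end{proof}

In particular $f''>0$ and $h''>0$, so Section \ref{sec:setup} applies to $f$, and $B$ increases in each variable. For $f=1/\psi'$ these two convexity properties are known; see \cite{AW,Yang}.

\subsection{Estimates in two variables}

In this subsection $x,y>0$ and $t=x+y$. We write $B_2$ and $H_2$ for the functions $B$ and $H$ of the two variables $(x,y)$, and $\partial_x$ is taken with $y$ fixed. Brackets denote divided differences. Let
\[
a(x,t)=\ell(t)-t\,\ell[x,t],\qquad b(x,t)=m(t)-t\,m[x,t]
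\]
be the values at $0$ of the secant lines of $\ell$ and $m$ through the abscissas $x$ and $t$. They are symmetric in their two arguments. By convexity they are nonincreasing in each argument, with $a(x,t)\geq a(t)>0$ and $b(x,t)\geq b(t)>0$.

\begin{lemma}\label{secant}
We have $a(x,t)\,a(y,t)\leq a(t)$.
\end{lemma}

\begin{proof}
Write $r(t)=1+\sigma t$, where $\sigma>0$, and put $\xi(s)=s/(1+\sigma s)$. Then $a(t)=1-\xi(t)^2$. By convexity of $r$ we have $u'(s)\geq(1+\sigma s)^{-2}$ on $[0,t]$, and therefore
\[
0<a(x,t)=1-xt\,u[x,t]\leq1-\xi(x)\xi(t).
\]
The same holds with $y$ in place of $x$. We conclude by \eqref{assumptions} and the identity
\[
1-\xi(t)^2-\big(1-\xi(x)\xi(t)\big)\big(1-\xi(y)\xi(t)\big)=\xi(x)\xi(y)\,\frac{r(t)^2-1-t^2}{r(t)^2}.\qedhere
\]
\end{proof}

The key step is to compare the logarithmic derivatives of $H_2$ and $B_2$ with one and the same intermediate quantity.

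\begin{proposition}\label{key}
For all $x,y>0$,
\[
\partial_x\log H_2>E(x)-E(t)\geq2\,\partial_x\log B_2-\varphi(x)-\varphi(t).
\]
\end{proposition}

\begin{proof}
Put $\alpha=\ell[x,t]$, $\beta=\ell[y,t]$ and $P=\ell(y)\alpha+\ell(x)\beta$. From $\ell(x)=\ell(t)-y\alpha$ and $\ell(y)=\ell(t)-x\beta$ we get $P=\ell(t)(\alpha+\beta)-t\alpha\beta$. Together with \eqref{fh}, this gives
\begin{equation}\label{Bfactor}
B_2=\frac x{\ell(x)}+\frac y{\ell(y)}-\frac t{\ell(t)}=\frac{xy\,P}{\ell(x)\ell(y)\ell(t)},\qquad tP=\ell(t)^2-a(x,t)a(y,t).
\end{equation}
The same computation for $m$ yields
\[
H_2=\frac x{m(x)}\cdot\frac y{m(y)}\cdot\frac{m(t)}t\cdot\Big(1-\frac{b(x,t)b(y,t)}{m(t)^2}\Big).
\]
The last factor has a positive derivative in $x$, since $b(x,t)$ and $b(y,t)$ are positive and nonincreasing while $m'>0$. This proves the first inequality.

For the second one, we bound $P$ from below and $\partial_xP$ from above. By \eqref{Bfactor}, Lemma \ref{secant} and \eqref{lm},
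\begin{equation}\label{Plower}
P\geq m(t)\ell'(t).
\end{equation}
Next, since $\partial_x\alpha=\ell'[x,t]$ and $\partial_x\beta=(\ell'(t)-\beta)/x=\ell[y,t,t]$,
\begin{align*}
\partial_xP&=\ell(y)\,\ell'[x,t]+\ell'(x)\beta+\ell(x)\,\ell[y,t,t]\\
&=\ell'(t)^2+\big(\ell(y)-y\ell'(t)\big)\ell'[x,t]+a(x)\,\ell[y,t,t].
\end{align*}
Here $\ell(y)-y\ell'(t)\leq a(y)<1$. As $\ell''$ is positive and decreasing, we also have $0<\ell'[x,t]\leq\ell''(x)$ and $\ell[y,t,t]\leq\ell[0,t,t]=u'(t)$. Thus $\partial_xP\leq N(x)$, where, for the present value of $t$,
\[
N(s)=\ell'(t)^2+\ell''(s)+a(s)u'(t)>0,\qquad 0<s\leq t.
\]
Differentiating $m\ell'=\ell'+\ell u$ shows that $N(t)=(m\ell')'(t)$. Since $u'$ decreases, $m\ell'$ increases and $(\ell''/\ell')'<0$, Lemma \ref{onevariable}(iii) gives
\[
-N'(s)=-\ell'''(s)+s\ell''(s)u'(t)\leq-\tfrac12m(t)\ell'(t)\,(\ell''/\ell')'(s).
\]
We integrate this over $[x,t]$ and use \eqref{Plower} to obtain
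\[
2\,\partial_x\log P\leq\frac{2N(x)}{m(t)\ell'(t)}\leq\frac{2(m\ell')'(t)}{m(t)\ell'(t)}+\frac{\ell''(x)}{\ell'(x)}-\frac{\ell''(t)}{\ell'(t)}=\partial_x\log\big(m(t)^2\ell'(x)\ell'(t)\big).
\]
On the other hand, \eqref{lm} and \eqref{Bfactor} give
\[
\frac x{m(x)}\cdot\frac{m(t)}t\cdot\frac{f'(x)f'(t)}{B_2^2}=\frac{\ell(y)^2}{y^2}\cdot\frac{m(t)^2\ell'(x)\ell'(t)}{P^2}.
\]
So the left-hand side is nondecreasing in $x$, which is the second inequality.
\end{proof}

\subsection{Monotonicity of the Gauss-Kronecker curvature}

By \eqref{GK}, Proposition \ref{key} already settles the case $n=2$. One more estimate is needed in higher dimension. We will use that, since $\chi$ increases,
\begin{equation}\label{cauchy}
\chi(s)\leq\frac{1/m(s)-1/m(s')}{1/\ell(s)-1/\ell(s')}\leq\chi(s')\qquad\text{for }0<s<s'.
\end{equation}

\begin{lemma}\label{ratio}
For all $x,y>0$, we have $H_2\geq\big(1-1/m(x)\big)\chi(y)B_2$.
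\end{lemma}

\begin{proof}
With $t=x+y$, we can write
\begin{align*}
B_2&=x\Big(\frac1{\ell(x)}-\frac1{\ell(t)}\Big)+y\Big(\frac1{\ell(y)}-\frac1{\ell(t)}\Big)\\
&=x\Big(\frac1{\ell(x)}-\frac1{\ell(y)}\Big)+t\Big(\frac1{\ell(y)}-\frac1{\ell(t)}\Big),
\end{align*}
and $H_2$ is given by the same formulas with $m$ in place of $\ell$. If $x\geq y$, the first formula and \eqref{cauchy} give $H_2\geq\chi(y)B_2$.

Suppose that $x<y$. In the rest of the proof, functions written without argument are evaluated at $y$. Put $d=\chi\,y\ell'/\ell^2=ym'/m^2$, and note that $d<1/m$ because $b>0$. Since $\ell$ is convex and $s/\ell(s)$ increases,
\[
\chi\,t\Big(\frac1\ell-\frac1{\ell(t)}\Big)=\chi\,\frac t{\ell(t)}\,\frac{x\,\ell[y,t]}\ell\geq xd.
\]
The second formula for $B_2$ and $H_2$, together with \eqref{cauchy} on $[y,t]$, now gives
\[
\frac{m(x)}x\Big[H_2-\Big(1-\frac1{m(x)}\Big)\chi B_2\Big]\geq1-\frac{m(x)}m+d-\chi z\Big(\frac1{\ell(x)}-\frac1\ell\Big),
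\]
where $z=m(x)-1$. We have $1<z<\ell(x)$ and $y\ell'<\ell$ by Lemma \ref{onevariable}. Using \eqref{lm}, we deduce that
\[
\chi z\Big(\frac1{\ell(x)}-\frac1\ell\Big)\leq\chi\,\frac{\ell-z}\ell=d\Big(m-1-(z-1)\frac\ell{y\ell'}\Big)\leq d\,(m-z).
\]
The previous lower bound is therefore at least $(m-m(x))(1/m-d)$, which is positive.
\end{proof}

We arrive at the first of our two main results.

\begin{theorem}\label{GKthm}
For every $n\geq2$, all the first partial derivatives of $B^{n/2-1}\kappa$ are positive on $M$.
\end{theorem}

\begin{proof}
By symmetry it suffices to differentiate in $x=x_1$. Let $y=x_2+\dots+x_n$. Then $B=B_2(x,y)+B_*$ and $H=H_2(x,y)+H_*$, where
\[
B_*=\sum_{i\geq2}x_i\Big(\frac1{\ell(x_i)}-\frac1{\ell(y)}\Big),\qquad H_*=\sum_{i\geq2}x_i\Big(\frac1{m(x_i)}-\frac1{m(y)}\Big)
\]
are nonnegative and independent of $x$. Set
\[
\tau=\frac{B_*}{B_2},\qquad\varepsilon=\frac1{m(x)-1},\qquad\Delta=E(x)-E(t),\qquad\Phi=\varphi(x)+\varphi(t).
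\]
By \eqref{cauchy} we have $H_*\leq\chi(y)B_*$, and so $H_*\leq(1+\varepsilon)\tau H_2$ by Lemma \ref{ratio}. By Lemma \ref{fhlemma}, $0<\varepsilon\Delta<\varepsilon E(x)=\varphi(x)<\Phi$. Formula \eqref{GK} and Proposition \ref{key} then give
\begin{align*}
\partial_x\log\big(B^{n/2-1}\kappa\big)&=\Phi+\frac{\partial_xH_2}H-\frac{2\,\partial_xB_2}B>\Phi+\frac\Delta{1+(1+\varepsilon)\tau}-\frac{\Phi+\Delta}{1+\tau}\\
&=\frac\tau{1+\tau}\Big(\Phi-\frac{\varepsilon\Delta}{1+(1+\varepsilon)\tau}\Big)\geq0.\qedhere
\end{align*}
\end{proof}

\subsection{Monotonicity of the principal and sectional curvatures}

We now consider the eigenvalues $\mu_i$ one by one. For $\mu\in\R$ put $q_\mu=(f'-\mu)/f$, so that
\begin{equation}\label{pencil}
(A-\mu g)(V,V)=\sum_{i=1}^nq_\mu(x_i)V_i^2-q_\mu(t)\Big(\sum_{i=1}^nV_i\Big)^2.
\end{equation}
Let $\nu=f'h'$. By Lemmas \ref{onevariable} and \ref{fhlemma} we have $0<\nu<f'$ and
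\begin{equation}\label{qprime}
q_\mu'=\frac{f'}{f^2}(\mu-\nu),\qquad \nu'\geq f''\Big(2-\frac b{m^2}-\frac bm\Big)\geq2f''\,\frac{(m-1)^2}{m^2}=\frac{2f''h^2}{x^2}>0,
\end{equation}
where the second inequality uses $b<2<m$.

\begin{proposition}\label{top}
At every point of $M$, $\mu_n\leq\nu(t)$.
\end{proposition}

\begin{proof}
Consider $\Gamma_\mu(s)=-s^2q_\mu(s)=\mu s^2/f(s)-s^2/h(s)$. Since $(s^2/f)''=\theta_2>0$, the number $\Gamma_\mu''(s)$ increases with $\mu$. At a point $s$ where $\nu(s)=\mu$, we have $q_\mu=\varphi$, $q_\mu'=0$ and $q_\mu''=-f'\nu'/f^2$, so that by \eqref{qprime}
\[
\Gamma_\mu''(s)=\frac{s^2f'\nu'}{f^2}-2\varphi\geq\frac{2f'f''h^2}{f^2}-2\varphi=0.
\]
Now fix $\mu=\nu(t)$. As $\nu$ increases, it follows that $\Gamma_\mu$ is convex on $(0,t]$. It lies above its tangent at $t$, that is
\[
-s^2q_\mu(s)\geq\varphi(t)(t^2-2ts),\qquad0<s\leq t.
\]
With $w_i=x_i/t$ and $Z_i=V_i/w_i$, formula \eqref{pencil} gives
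\[
(\mu g-A)(V,V)\geq\varphi(t)\Big[\sum_{i=1}^n(1-2w_i)Z_i^2+\Big(\sum_{i=1}^nw_iZ_i\Big)^2\Big].
\]
The bracket is nonnegative by Lemma \ref{quadratic} of the appendix.
\end{proof}

\begin{lemma}\label{convexq}
If $\mu>0$, then $1/q_\mu$ is convex on the interval where $f'>\mu$.
\end{lemma}

\begin{proof}
Put $\zeta=f'/(f'-\mu)>1$ and $c=1-h'=b/m^2$. Then $(1/q_\mu)'=\zeta-c\zeta^2$ and $\zeta'=-\varphi\zeta(\zeta-1)$. Using $\zeta^{-1}+2c\zeta\geq2\sqrt{2c}$, we get
\[
\zeta^{-2}(1/q_\mu)''=h''-\varphi\,(1-\zeta^{-1})(1-2c\zeta)\geq h''-\varphi\,(1-\sqrt{2c})^2.
\]
From $0<b<2<m$ we obtain $b/m\leq\sqrt{2c}\leq1$. Hence $(1-\sqrt{2c})^2\leq1-b/m$, and Lemma \ref{fhlemma} concludes the proof.
\end{proof}

Our second main result follows.

\begin{theorem}\label{principalthm}
For every $n\geq2$, each of the functions $\mu_i=2\sqrt B\,\kappa_i$ is nondecreasing in each variable. Consequently $BK_{\min}$, $BK_{\max}$ and $B\,\Scal$ are nonincreasing in each variable.
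\end{theorem}

\begin{proof}
Let $x_j$ vary, the other variables being fixed. By Rellich's theorem \cite[Chapter II, \S6]{Kato}, the eigenvalues and an orthonormal eigenbasis of a symmetric matrix depending analytically on one real parameter can be chosen analytically. We apply this to $g^{-1/2}Ag^{-1/2}$. It suffices to show that each analytic branch $\mu$ is nondecreasing, since the ordered eigenvalues then have the same property.

Let $V$ be a corresponding eigenvector of $A$ with respect to $g$, with $g(V,V)=1$, and let $S=\sum V_i$. By \eqref{pencil}, the $j$th eigenvector equation and the derivative of the eigenvalue are
\[
q_\mu(x_j)V_j=q_\mu(t)S,\qquad\frac{d\mu}{dx_j}=q_\mu'(x_j)V_j^2-q_\mu'(t)S^2.
\]
If $\mu\geq\nu(x_j)$, then \eqref{qprime} and Proposition \ref{top} give $q_\mu'(x_j)\geq0\geq q_\mu'(t)$, so the derivative is nonnegative. Otherwise $0<\mu<f'$ on $[x_j,t]$, and Lemma \ref{convexq} gives
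\[
\frac{d\mu}{dx_j}=q_\mu(t)^2S^2\big[(1/q_\mu)'(t)-(1/q_\mu)'(x_j)\big]\geq0.
\]
The last assertion follows from \eqref{curvatures}.
\end{proof}

\subsection{Optimal exponents and pinching}

From now on $f=1/\psi'$. The next result shows that the powers of $B$ cannot be dispensed with when $n\geq3$. In its statement, monotonicity is meant in each variable on all of $M$.

\begin{proposition}\label{optimal}
Let $s\in\R$.
\begin{enumerate}
\item[(i)] For $n\geq2$, $B^s\kappa$ is nondecreasing if and only if $s\geq n/2-1$.
\item[(ii)] For $n\geq3$, $B^sK_{\min}$ is nonincreasing if and only if $s\geq1$.
\item[(iii)] $\Scal$ is nonincreasing if and only if $n=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are sufficient by Theorems \ref{GKthm} and \ref{principalthm}, since $B$ increases and $\Scal=-2\kappa$ for $n=2$. For the converse we look at the point $(x,\dots,x)$. There $A-f'(x)g$ is negative semidefinite of rank one by \eqref{pencil}, so \eqref{GK} gives
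\begin{equation}\label{diagonal}
\mu_2=\dots=\mu_n=f'(x),\qquad\mu_1=f'(x)f'(nx)\,H/B.
\end{equation}
Let $x\to\infty$, and write $\simeq$ for equality up to $O(x^{-2})$. The standard expansions of $\psi'$ and $\psi''$ give $f\simeq x-\frac12+\frac1{12x}$, $f'\simeq1$ and $h\simeq x-\frac12+\frac1{6x}$. With $\gamma=(n+1)/(6n)$, we get
\[
B\simeq\frac{n-1}2\Big(1-\frac\gamma x\Big),\qquad H\simeq\frac{n-1}2\Big(1-\frac{2\gamma}x\Big),\qquad\mu_1\simeq1-\frac\gamma x.
\]
Hence there are positive constants $C_1,C_2$ such that
\begin{gather*}
B^s\kappa\simeq C_1\Big(1+\frac{(n/2-1-s)\gamma}x\Big),\qquad-\Scal\simeq\frac n2+\frac{(n-2)\gamma}{2x},\\
-B^sK_{\min}\simeq C_2\Big(1+\frac{(1-s)\gamma}x\Big)\quad\text{if }n\geq3.
\end{gather*}
A nondecreasing function cannot exceed its limit at infinity, and the three conditions follow.
\end{proof}

For $n\geq3$ we have not determined the best exponents for $K_{\max}$ and $\Scal$. Theorem \ref{principalthm} is enough, however, to make the negativity of the curvature quantitative and uniform away from the boundary of $M$.

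\begin{corollary}
Let $\delta>0$, and let $B_\delta$ and $H_\delta$ be the values of $B$ and $H$ at $(\delta,\dots,\delta)$. On $[\delta,\infty)^n$, all sectional curvatures satisfy
\[
-\frac1{4B_\delta}<K<-\frac{f'(\delta)^2f'(n\delta)H_\delta}{2(n-1)B_\delta}.
\]
Both bounds tend to $-1/(2(n-1))$ as $\delta\to\infty$.
\end{corollary}

\begin{proof}
By monotonicity and the expansions above, $f'<1$ and $B_\delta\leq B<(n-1)/2$ on this set. Proposition \ref{top} gives $\mu_n<1$. By Theorem \ref{principalthm}, $\mu_1\mu_2$ is at least its value at $(\delta,\dots,\delta)$, which is given by \eqref{diagonal}. It remains to apply \eqref{curvatures}.
\end{proof}

\begin{remark}
Although the $\mu_i$ are bounded, the principal curvatures are not. If $x_2,\dots,x_n\to0$ with $x_1$ fixed, then $A_{11}/g_{11}\to\nu(x_1)>0$ and $B\to0$, so $\kappa_n\to\infty$. The bound used in \cite[\S3.4]{LPP} to prove completeness concerns the matrix of the second fundamental form in a basis that is not orthonormal. Completeness does hold, and can be seen directly. Put $y_i=\log x_i$ and $w_i=x_i/t$. Since $x^2/f=x+1/u$, with $u$ increasing and at most $2$, on the region $x_1\leq\dots\leq x_n$ we have
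\[
g\geq t\sum_{i<j}w_iw_j(dy_i-dy_j)^2+\frac12\sum_i(1-w_i)\,dy_i^2\geq\frac{x_{n-1}}n(dy_n-dy_{n-1})^2+\frac14\sum_{i<n}dy_i^2.
\]
Sorting the coordinates of a curve does not change its length. Along a sorted curve of finite length, $y_1,\dots,y_{n-1}$ remain bounded, and then so does $y_n$. Every curve of finite length thus stays in a compact set.
\end{remark}

\section{The curvature of beta distributions}\label{sec:beta}

For $n=2$ the manifold $M$ parametrizes the beta distributions. Its only sectional curvature is $K=-\kappa$, that is
\[
K(x,y)=-\frac{f'(x)f'(y)f'(x+y)\,\big[h(x+y)-h(x)-h(y)\big]}{4\,\big[f(x+y)-f(x)-f(y)\big]^2}.
\]
We can now confirm the monotonicity observed in \cite[\S4]{LPP}.

\begin{theorem}\label{betathm}
The curvature of the Fisher-Rao metric on beta distributions satisfies
\[
\frac{\partial K}{\partial x}(x,y)<0\quad\text{and}\quad\frac{\partial K}{\partial y}(x,y)<0\qquad\text{for all }x,y>0.
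\]
\end{theorem}

\begin{proof}
By Lemma \ref{trigamma}, Theorem \ref{GKthm} applies to $f=1/\psi'$, and $B^{n/2-1}\kappa=-K$ when $n=2$.
\end{proof}

Restricting to $x=y$ recovers the main theorem of \cite{Qi26}. On any rectangle of parameters $[x_0,x_1]\times[y_0,y_1]$, the range of the curvature is exactly $[K(x_1,y_1),K(x_0,y_0)]$. We also obtain the best possible bounds that depend on one parameter only.

\begin{corollary}
For all $x,y>0$,
\[
-\frac12<\frac{\psi'(x)+x\psi''(x)}{4\,(x\psi'(x)-1)^2}<K(x,y)<\frac34-\frac{\psi'(x)\psi'''(x)}{2\,\psi''(x)^2}<0.
\]
For fixed $x$, the function $K(x,\cdot)$ takes each value strictly between the two inner bounds exactly once.
\end{corollary}

\begin{proof}
As computed in \cite[\S4]{LPP}, the inner bounds are the limits of $K(x,y)$ as $y\to\infty$ and as $y\to0$. So everything follows from Theorem \ref{betathm}, except for the two outer inequalities. The limits are equal to $-\ell'(x)/4$ and $\frac14-\frac12h'(x)$. We have $\ell'<2$ because $\ell$ is strictly convex and $\ell\leq1+2x$, and $h'=1-b/m^2>\frac12$ by Lemma \ref{onevariable}.
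\end{proof}

\section*{Appendix}

The following elementary inequality was used in Proposition \ref{top}.

\begin{lemma}\label{quadratic}
Let $n\geq2$, and let $w_1,\dots,w_n$ be positive numbers with sum $1$. For all $Z\in\R^n$,
\[
\sum_{i=1}^n(1-2w_i)Z_i^2+\Big(\sum_{i=1}^nw_iZ_i\Big)^2\geq0.
\]
\end{lemma}

\begin{proof}
This is clear if no $w_i$ exceeds $1/2$. Otherwise we may assume that $w=1-w_1<1/2$. Put $\bar Z=\sum_{i\geq2}w_iZ_i/w$. For $i\geq2$ we have $1-2w_i\geq(1-2w)w_i/w$, so by convexity of the square the left-hand side is at least
\[
(1-2w_1)Z_1^2+(1-2w)\bar Z^2+(w_1Z_1+w\bar Z)^2=(wZ_1+w_1\bar Z)^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} H. Alzer and J. Wells, Inequalities for the polygamma functions, \emph{SIAM J. Math. Anal.} 29 (1998), 1459--1466.

\bibitem{CP} B. Cort\'es Oyarce and M. Petrache, Sectional curvature of the Fisher-Rao metric: Gaussian models, exponential families and Gaussian mixtures, arXiv:2612.04621 (2026).

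\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LPP} A. Le Brigant, S. C. Preston and S. Puechmorel, Fisher-Rao geometry of Dirichlet distributions, \emph{Differential Geom. Appl.} 74 (2021), 101702. Section numbers refer to arXiv:2005.05608.

\bibitem{LP} A. Le Brigant and S. Puechmorel, The Fisher-Rao geometry of beta distributions applied to the study of canonical moments, arXiv:1904.08247 (2019).

\bibitem{Prekopa} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{Qi20} F. Qi, Some properties of several functions involving polygamma functions and originating from the sectional curvature of the beta manifold, \emph{S\~ao Paulo J. Math. Sci.} 14 (2020), 614--630.

\bibitem{Qi21} F. Qi, Lower bound of sectional curvature of Fisher--Rao manifold of beta distributions and complete monotonicity of functions involving polygamma functions, \emph{Results Math.} 76 (2021), Article 217.

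\bibitem{Qi26} F. Qi, Convexity of a ratio function involving polygamma functions and monotonicity of the sectional curvature of the Fisher--Rao manifold, arXiv:2609.10628 (2026).

\bibitem{rao} C. R. Rao, Information and the accuracy attainable in the estimation of statistical parameters, \emph{Bull. Calcutta Math. Soc.} 37 (1945), 81--91.

\bibitem{Yang} Z.-H. Yang, Some properties of the divided difference of psi and polygamma functions, \emph{J. Math. Anal. Appl.} 455 (2017), 761--777.

\end{thebibliography}

\end{document}
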